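# Global forward solutions on the rotating cosmic string, and the necessity of acausal radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan and Wunsch constructed microlocally forward solutions of the wave equation on compact subsets of the rotating cosmic string spacetime. Their lower-order terms must be analytic or invariant, unless one allows a finite-dimensional obstruction, and their solutions may be singular on any ray leaving the string. We construct forward solutions on the whole spacetime, for arbitrary smooth lower-order terms and with no obstruction. Only those fibers of the string that are struck by a singularity of the source radiate. This wavefront bound is optimal: every forward fundamental solution of the unperturbed operator is singular on all rays leaving the struck fibers, including those emitted arbitrarily long before the source acts.

## 1. Introduction

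### 1.1 Setting

Fix $A\neq0$. Let $X=\mathbb R_t\times[0,\infty)_r\times S^1_\varphi$. Its interior $X^\circ=\{r>0\}$ carries the metric $-(dt-A\,d\varphi)^2+dr^2+r^2d\varphi^2$. Put $F=A\partial_t+\partial_\varphi$ and
$$
P=\Box+\Upsilon,\qquad \Box=-\partial_t^2+r^{-2}\big((r\partial_r)^2+F^2\big),\qquad
\Upsilon=f_1\partial_t+f_2\partial_\varphi+f_3r\partial_r+f_4, \tag{1.1}
$$
with $f_j\in C^\infty(X;\mathbb C)$. Distributions and equations are understood on $X^\circ$. Compact subsets of $X$ may meet $r=0$.

**Spaces.** Let $x=\log r$ and $H^m_b=\{u: ru\in H^m(\mathbb R_t\times\mathbb R_x\times S^1)\}$, so that $H_b^0=L^2(r\,dr\,dt\,d\varphi)$. The subscript "loc" refers to cutoffs in $C_c^\infty(X)$. The local energy spaces are
$$
\mathcal H^m_{\rm loc}=\{u\in H^{m+1}_{b,\rm loc}:\ \partial_ru,\ r^{-1}Fu\in H^m_{b,\rm loc}\}.
$$

**Wavefront set.** Write b-covectors as $\tau(dt-A\,d\varphi)+\xi\,dx+\nu\,d\varphi$, so that ${}^bT^*X=X\times\mathbb R^3$. A point $(p,\zeta_0)$ lies outside $\mathrm{WF}_b u$ if there are a cutoff $\chi$ with $\chi(p)\ne0$ and a conic neighborhood $C$ of $\zeta_0$ such that $\langle\zeta\rangle^N\widehat{r\chi u}\in L^2(C)$ for all $N$. The Fourier transform is taken in $(t-A\varphi,x,\varphi)$. Over $X^\circ$ this is the usual wavefront set $\mathrm{WF}\,u$.

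**Rays.** The characteristic set is $\Sigma=\{r^2\tau^2=\xi^2+\nu^2\}\setminus0$, and $\tau\neq0$ on it. A *ray* is a null bicharacteristic over $X^\circ$. Rays are straight lines in the local Minkowski coordinates $y=t-A\varphi$, $(r\cos\varphi,r\sin\varphi)$. We orient them by increasing $y$, which agrees with [MW]. Along a ray,
$$
\tau,\ \nu\ \text{ are constant},\qquad \frac{d}{dy}\,\frac{\xi}{\tau}=-1. \tag{1.2}
$$
Let $\Phi_+(S)$ be the union of the forward half-rays starting in $S\cap\Sigma$.

The rays that meet the string are those with $\nu=0$. Give each point of $\Sigma\cap\{\nu=0\}$ the *label*
$$
\varrho=\big(t-A\varphi+\xi/\tau \bmod 2\pi A,\ \operatorname{sgn}\tau\big).
$$
Let $I_\varrho$ and $O_\varrho$ be the sets of points with label $\varrho$ and $\xi/\tau\ge0$, respectively $\xi/\tau\le0$. Each consists of one helical fiber over $r=0$, on which $t$ takes all real values, together with all rays entering it ($I_\varrho$) or leaving it ($O_\varrho$). Put $O=\bigcup_\varrho O_\varrho$.

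Following [MW], a solution of $Pu=f$ is *forward* if
$$
\mathrm{WF}\,u\subset \mathrm{WF}f\cup\Phi_+(\mathrm{WF}f)\cup O. \tag{1.3}
$$

### 1.2 Previously known results

The best existence theorem I know of is due to Morgan and Wunsch [MW, Theorems 1.2 and 9.1], who earlier treated single angular modes [MW0].

> Suppose the $f_j$ have uniformly bounded derivatives, and $K_0\subset K^\circ$ with $K_0,K$ compact. If $f\in H^m_b$ is supported in $K_0$ and orthogonal to a certain finite-dimensional space, then $Pu=f$ has a forward solution $u\in H_b^{m+1}(K^\circ)$ on $K^\circ$. The orthogonality condition can be dropped if $\Upsilon$ is analytic or commutes with $\partial_t$ and $\partial_\varphi$. The solution is unique modulo distributions with wavefront set in $O$.

They also prove that regularity on $I_\varrho$, uniform in $t$, implies regularity on $O_\varrho$ [MW, Theorem 1.1]. They note that their solutions *may* emit singularities before the source acts, and that the global appearance of singularities on the string "seems unavoidable".

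Bachelot's work on acausal spacetimes [B] does not cover this singular metric. Hintz's theory of curves of cone points [Hi] assumes compact fibers and a global time function. Explicit Green functions for the free field appear in the physics literature; see [DM].

### 1.3 New results

Call a closed conic set $\Gamma\subset{}^bT^*X\setminus0$ *forward invariant* if

1. $\Phi_+(\Gamma)\subset\Gamma$, and
2. $O_\varrho\subset\Gamma$ whenever $\Gamma\cap I_\varrho\ne\varnothing$.

**Theorem 1.** *Let $P$ be as in (1.1), with arbitrary smooth coefficients. Let $\Gamma$ be forward invariant and $m\in\mathbb R$. For every $f\in H^m_{b,\rm loc}$ with $\mathrm{WF}_bf\subset\Gamma$ there is $u\in\mathcal H^m_{\rm loc}$ such that $Pu=f$ on all of $X^\circ$ and $\mathrm{WF}_bu\subset\Gamma$.*

No analyticity, symmetry, growth, support or orthogonality condition is imposed. The case $\Gamma=\varnothing$ shows that $P$ is globally solvable in $H^\infty_{b,\rm loc}$.

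**Corollary 2.** *If $f\in H_b^m$ has compact support, then $Pu=f$ has a global solution $u\in\mathcal H^m_{\rm loc}$ with*
$$
\mathrm{WF}_bu\subset\Gamma_f:=\mathrm{WF}_bf\ \cup\ \Phi_+(\mathrm{WF}f)\ \cup\bigcup_{\varrho:\ I_\varrho\cap \mathrm{WF}_bf\neq\varnothing}O_\varrho .
$$

This contains the existence theorem of [MW] and sharpens (1.3). For example, a point source at $p=(t_p,r_p,\varphi_p)\in X^\circ$ excites only the two labels $\varrho_\pm=(t_p+r_p-A\varphi_p,\pm)$.

The next theorem shows that no further reduction is possible, even on compact sets and even without a boundary condition at the string.

**Theorem 3.** *Let $\Omega=\{|t|<T,\ r<R\}$ with $T,R\le\infty$. Let $p\in\Omega\cap X^\circ$ satisfy $|t_p+r_p|<T-3\pi|A|$. Let $u$ be any forward solution of $\Box u=\delta_p$ in $\Omega$ such that $r^lu\in H^m_{b,\rm loc}(\Omega)$ for some $l,m$. Then every ray of $O_{\varrho_+}\cup O_{\varrho_-}$ that leaves the string at a time $|t|<T-3\pi|A|$ lies in $\mathrm{WF}\,u$ near the string.*

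*If $\Omega=X$, then $\mathrm{WF}\,u\supset\Gamma_{\delta_p}$ over $X^\circ$. Thus the solution of Corollary 2 has the smallest possible wavefront set, and no such $u$ is smooth in any region $\{t<T_0\}$.*

Finally, forward solutions are not unique modulo smooth functions, and the uniformity hypotheses in [MW, Theorem 1.1] cannot be replaced by local ones.

**Proposition 4.** *For every $y_0$ there is $u\in\mathcal H^0_{\rm loc}$ with $\Box u=0$ and $\mathrm{WF}\,u=O_{(y_0,+)}\cup O_{(y_0,-)}$ over $X^\circ$.*

Theorem 3 and Proposition 4 are proved only for $\Upsilon=0$. Theorem 1 gives no bound on $u$ as $|t|\to\infty$.

### 1.4 Method and tools

On the universal cover, $y$ is a global time function [DJH] and space is Sommerfeld's cone of infinite angle [S]. We solve there by energy estimates. We then prove propagation of singularities through the tip, cut off the smooth tail of the solution, and sum over images.

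The propagation argument uses the scaling vector field, as in [MeW], and tests regularity by convolution over a symmetry group, in the spirit of [Ho]. The smooth error is removed by unique continuation and Malgrange's approximation method [M]. Theorem 3 uses a pairing with complex plane waves, modelled on the Sommerfeld–Malyuzhinets transform [BLG].

No result of [MW] is used. Besides the pseudodifferential calculus on $\mathbb R^3$ [H, §§18.1–18.2], we use two theorems of Hörmander. Here $P$ is $\Box$ plus smooth lower-order terms, on an open subset of $\{r>0\}$.

**(PS)** [H, Theorem 26.1.1]. The set $\mathrm{WF}\,v\setminus \mathrm{WF}(Pv)$ lies in $\Sigma$ and is invariant along rays outside $\mathrm{WF}(Pv)$.

**(UC)** [H, Theorem 28.3.4]. Let $v$ be smooth with $Pv=0$ near a point $q$. Let $\psi$ be smooth and real, with $d\psi(q)$ not null, and with positive second derivative along every null line through $q$. If $v=0$ on $\{\psi>\psi(q)\}$ near $q$, then $v=0$ near $q$.

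The hypotheses of (UC) give Hörmander's strong pseudoconvexity because a real quadratic polynomial has no nonreal double root.

## 2. The retarded solution on the cover

Let $Y=\mathbb R_y\times[0,\infty)_r\times\mathbb R_\theta$ and $\pi(y,r,\theta)=(y+A\theta,r,\theta\bmod2\pi)\in X$. The deck transformations are
$$(y,\theta)\mapsto(y-2\pi An,\ \theta+2\pi n),\qquad n\in\mathbb Z.$$
On $Y$, covectors are $\tau\,dy+\xi\,dx+\nu\,d\theta$, we have $F=\partial_\theta$, and
$$\Box=-\partial_y^2+\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\theta^2 .$$

**In §§2–3 the coefficients of $\Upsilon$ have compact support in $X$.** On $Y$, $\Upsilon$ is then a combination of $1,\partial_y,\partial_x,\partial_\theta$. Its coefficients vanish for large $r$ and are bounded with all their $(y,x,\theta)$-derivatives.

Let $\Pi=\mathbb R_y\times[0,\infty)_r$. We use spaces that are local in $\Pi$ and global in $\theta$:
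$$
\mathbf H^m=\{u: r\chi u\in H^m(\mathbb R^3_{y,x,\theta})\ \ \forall\chi\in C_c^\infty(\Pi)\},\qquad
\mathbf E^m=\{u\in\mathbf H^{m+1}:\partial_ru,\ r^{-1}\partial_\theta u\in\mathbf H^m\}.
$$

**Lemma 5.** *Suppose $u\in\mathbf E^m$ is supported over a compact set $C\subset\Pi$. Then $u$ is a limit in $\mathbf E^m$ of functions in $C_c^\infty(Y^\circ)$ supported over any given neighborhood of $C$.*

*Proof.* Let $\beta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Then $u_\epsilon=(1-\beta(D_\theta/\epsilon))u\to u$ in $\mathbf E^m$. The multiplier $(1-\beta(\nu/\epsilon))/\nu$ is bounded, so $r^{-1}u_\epsilon\in\mathbf H^m$.

Let $\gamma$ be smooth, equal to $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Then $\gamma(x+n)u_\epsilon\to u_\epsilon$ in $\mathbf E^m$ as $n\to\infty$, because the commutator term $\gamma'(x+n)r^{-1}u_\epsilon$ tends to $0$ in $\mathbf H^m$. Away from $r=0$ the topology is that of $H^{m+1}$, where test functions are dense. ∎

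For $z=(a,b,c)\in\mathbb R^3$ let $T_zu(y,r,\theta)=u(e^by+a,e^br,\theta+c)$. Then
$$
\Box T_z=e^{2b}T_z\Box,\qquad DT_z=e^bT_zD\quad\text{for } D\in\{\partial_y,\ \partial_r,\ r^{-1}\partial_\theta\}. \tag{2.1}
$$
The generators $V\in\{\partial_y,\ y\partial_y+r\partial_r,\ \partial_\theta\}$ span the b-vector fields. They satisfy
$$
PV=(V+c_V)P+\Upsilon_V,\qquad \Upsilon_V=[\Upsilon,V]-c_V\Upsilon, \tag{2.2}
$$
with $c_V=0,2,0$ respectively.

**Lemma 6.** *Let $m\in\mathbb R$.*

(a) *If $v\in\mathbf E^m$ vanishes for $y\ll0$ and $Pv=0$ for $y<y_1$, then $v=0$ for $y<y_1$.*

(b) *If $f\in\mathbf H^m$ vanishes for $y<y_0$ and for large $r$, there is a unique $Ef\in\mathbf E^m$ that vanishes for $y<y_0$ and satisfies $PEf=f$. The map $E$ is continuous on data with fixed support.*

*Proof.* *Existence for $m=0$.* Let $\mathcal V$ be the form domain of the Friedrichs Laplacian on $L^2(r\,dr\,d\theta)$. The operator $\Upsilon$ acts on $(u,\partial_yu)$ as a bounded, norm-continuous family of maps $\mathcal V\times L^2\to L^2$. Duhamel iteration with the free wave group gives a solution $Ef\in C(\mathbb R;\mathcal V)\cap C^1(\mathbb R;L^2)$ satisfying the usual energy inequality.

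By Gronwall's inequality, this solution is unique among solutions in $L^2_{\rm loc}(\mathcal V)\cap H^1_{\rm loc}(L^2)$ that vanish in the past. If $f$ and $\Upsilon$ vanish for $r\ge R$, the local energy inequality gives $Ef=0$ for $r>R+y-y_0$.

*Positive integers.* Let $f\in\mathbf H^1$ and $u=Ef$. Then
$$P(T_zu-u)=(e^{2b}T_zf-f)+(\Upsilon-e^{2b}T_z\Upsilon T_z^{-1})T_zu$$
is $O(|z|)$ in $L^2$ on bounded $y$-intervals. The energy inequality for the difference quotients shows that each $Vu$ is in the energy class. By (2.2),
$$Vu=E\big((V+c_V)f+\Upsilon_Vu\big).$$
Induction now gives $Ef\in\mathbf E^k$ for $f\in\mathbf H^k$, $k\in\mathbb N$. The same holds for the advanced problem for $P^*$, which has the same form as $P$.

*Proof of (a).* We may take $m=-k$ with $k\in\mathbb N$. Given $g\in C_c^\infty(Y^\circ\cap\{y<y_1\})$, let $w$ be the advanced solution of $P^*w=g$. Cut $w$ off in $y$, well below the supports of $v$ and $g$. Then $w\in\mathbf E^k$ is supported over a compact subset of $\Pi\cap\{y<y_1\}$. Consider
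$$
\langle\partial_yv,\partial_yw\rangle-\langle\partial_rv,\partial_rw\rangle-\langle r^{-1}\partial_\theta v,r^{-1}\partial_\theta w\rangle+\langle\Upsilon v,w\rangle ,
$$
which is continuous in $v\in\mathbf E^{-k}$ and in such $w\in\mathbf E^k$. Approximating $w$ by Lemma 5 shows that it is $0$. Approximating $\chi v$ instead, where $\chi\in C_c^\infty(\Pi)$ equals $1$ near $\operatorname{supp}w$, shows that it is $\langle v,g\rangle$. Hence $\langle v,g\rangle=0$.

*The remaining $m$.* Data in $\mathbf H^{k-1}$ are sums of terms $g$ and $Vg$, where $g\in\mathbf H^k$ has slightly larger support. If (b) holds for the integer $k$, then by (2.2)
$$u=VEg-E(c_Vg+\Upsilon_VEg)\in\mathbf E^{k-1}$$
solves $Pu=Vg$. This gives existence for all integers. Part (a) gives uniqueness and the support property. The closed graph theorem gives continuity, and interpolation gives all real $m$. ∎

## 3. Propagation on the cover

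Let $Z=\Pi\times(\mathbb R^3\setminus0)$. For $u\in\bigcup_N\mathbf H^{-N}$ define $W^m(u)\subset Z$ as follows. A point $(y_0,r_0,\zeta_0)$ lies outside $W^m(u)$ if $\langle\zeta\rangle^m\widehat{r\chi u}$ is square integrable on a conic neighborhood of $\zeta_0$, for some $\chi\in C_c^\infty(\Pi)$ with $\chi(y_0,r_0)\ne0$. Let $W(u)$ be the closure of $\bigcup_mW^m(u)$. These are the ordinary wavefront sets on $\mathbb R^3_{y,x,\theta}$, taken uniformly in $\theta$ and as $x\to-\infty$.

Let $\Psi^k$ consist of the pseudodifferential operators on $\mathbb R^3_{y,x,\theta}$ which, over each compact subset of $\Pi$, have uniform $S^k_{1,0}$ symbol bounds and a kernel supported at bounded distance from the diagonal. Conjugation by powers of $r$ preserves this class and its principal symbols.

The standard calculus gives $W^{m-k}(Bu)\subset W^m(u)\cap \mathrm{WF}'(B)$ for $B\in\Psi^k$. Also $W^m(u)=\varnothing$ exactly when $u\in\mathbf H^m$. The operator $r^2P\in\Psi^2$ has principal symbol $r^2\tau^2-\xi^2-\nu^2$, so the elliptic parametrix construction gives
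$$
W^{m+2}(u)\subset W^m(Pu)\cup\Sigma,\qquad \mathrm{WF}_bu\subset \mathrm{WF}_b(Pu)\cup\Sigma . \tag{3.1}
$$

We use the fiber coordinates
$$\mu=(\tau,\sigma,\nu),\qquad \sigma=\xi+y\tau,$$
which are the symbols of the generators $V$. In $Z$, the set $\Sigma$ is the disjoint union of the curves
$$
\gamma_\mu(y)=\Big(y,\ \sqrt{(y-\sigma/\tau)^2+(\nu/\tau)^2},\ \mu\Big),\qquad \tau\neq0.
$$
For $\nu=0$ the curve passes through $r=0$ at $y=\sigma/\tau$. In all cases,
$$
|y-\sigma/\tau|\le r\quad\text{on }\Sigma. \tag{3.2}
$$

Let $q(\mu)$ be a symbol of order $k$ supported in a closed cone $M$. Let $\chi_*\in C_c^\infty(\mathbb R^3)$ equal $1$ near $0$. Define
$$
Q_j=(2\pi)^{-3}\iint e^{-iz\cdot\mu}\,q(\mu)\,\chi_*(z)\,e^{jb}\,T_z\,d\mu\,dz,\qquad Q=Q_0 .
$$

**Lemma 7.** *Each $Q_j$ lies in $\Psi^k$, has principal symbol $q(\mu)$, and has microsupport in $\Pi\times M$. Moreover $Q:\mathbf E^m\to\mathbf E^{m-k}$, and*
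$$\Box Q=Q_2\Box,\qquad PQ=Q_2P+B,$$
*where $B\in\Psi^k$ has microsupport in $\Pi\times M$.*

*Proof.* Substitute $(y',x',\theta')=(e^by+a,x+b,\theta+c)$ and $\sigma=\xi+y\tau(e^b-1)/b$. Both Jacobians equal $1$. The phase becomes $(y-y')\tau+(x-x')\xi+(\theta-\theta')\nu$, and the amplitude becomes
$$\chi_*(z)\,e^{jb}\,q\big(\tau,\ \xi+y\tau(e^b-1)/b,\ \nu\big),\qquad b=x'-x.$$
This proves the first sentence.

By (2.1), $DQ=Q_1D$ and $\Box Q=Q_2\Box$. The first identity gives the mapping property. Finally, $B=\Upsilon Q-Q_2\Upsilon$ has order $k$ because $Q$ and $Q_2$ have the same principal symbol. ∎

**Proposition 8.** *Let $u\in\mathbf E^{-N}$ for some $N$, let $f=Pu$, and let $y_1<y_2$. Suppose $\gamma_\mu(y_1)\notin W^{m+1}(u)$ and $\gamma_\mu([y_1,y_2])$ misses $W^m(f)$. Then $\gamma_\mu([y_1,y_2])$ misses $W^{m+1}(u)$. The same holds with $W$ in place of both $W^m$ and $W^{m+1}$.*

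*Proof.* The assertion is trivial for $m\le -N$. By induction in unit steps we may assume that $\gamma_\mu([y_1,y_2])$ misses $W^m(u)$.

Let $c(y)\in\Pi$ be the projection of $\gamma_\mu(y)$. Choose open neighborhoods $U$ of $c([y_1,y_2])$ and $U_1\subset U$ of $c(y_1)$, and a closed conic neighborhood $M$ of $\mu$, such that

* $U\times M$ misses $W^m(u)\cup W^m(f)$;
* $U_1\times M$ misses $W^{m+1}(u)$.

Take $\epsilon>0$ with $c([y_1-\epsilon,y_1])\subset U_1$ and $c([y_1,y_2+2\epsilon])\subset U$. Choose a smooth function $\chi$ of $(y,r^2)$, compactly supported in $U\cap\{y>y_1-\epsilon\}$ and equal to $1$ near $c([y_1,y_2+2\epsilon])$. Because $\chi$ is smooth in $r^2$, we have $[P,\chi]\in\Psi^1$.

The compact set $C=\operatorname{supp}d\chi\cap\{y\le y_2+2\epsilon\}$ meets $c(\mathbb R)$ only inside $U_1$. After shrinking $M$, the set $C\times M$ meets $\Sigma$ only inside $U_1\times M$. By (3.1), $C\times M$ therefore misses $W^{m+1}(u)$.

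Take $q$ of order $m$, supported in $M$ and elliptic at $\mu$. Put $v=\chi Qu\in\mathbf E^{-N-m}$. Then
$$Pv=\chi Q_2f+\chi Bu+[P,\chi]Qu .$$
Let $\psi(y)$ equal $1$ for $y\le y_2+\epsilon$ and $0$ for $y\ge y_2+2\epsilon$. By the choices above, each of the three terms lies in $\mathbf H^0$ after multiplication by $\psi$.

By Lemma 6, $v$ agrees with $E(\psi Pv)\in\mathbf E^0\subset\mathbf H^1$ for $y<y_2+\epsilon$. Since $\chi Q$ is elliptic on $\gamma_\mu([y_1,y_2])$, this curve misses $W^{m+1}(u)$.

For the last assertion, the hypotheses persist under small changes of $\mu,y_1,y_2$, for all $m$ at once. The perturbed curves fill a neighborhood of the given curve in $\Sigma$. Off $\Sigma$ we use (3.1). ∎

## 4. Unique continuation

A *box* is a set $K_{T,R}=\{|t|\le T,\ r\le R\}\subset X$ with $T,R>0$. Its *hull* is $\widehat K_{T,R}=K_{T',R}$, where $T'=T+4R+2\pi|A|$.

The next lemma holds for every $P$ of the form (1.1), hence also for its adjoint and transpose.

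**Lemma 9.** *Let $v\in\mathcal D'(X^\circ)$ be supported in some box. If $\operatorname{supp}Pv\subset K_{T,R}$, then $\operatorname{supp}v\subset\widehat K_{T,R}$. If $Pv=0$, then $v=0$.*

*Proof.* From any point of a ray, there is a direction along the ray in which $r$ increases to infinity. By (PS), $v$ is smooth in $\{r>R\}$.

The function $r^2$ has spacelike differential and second derivative $2$ along null lines parametrized by $y$. By (UC), it cannot attain a maximum larger than $R^2$ on $\operatorname{supp}v$. So $\operatorname{supp}v\subset\{r\le R\}$. If $Pv=0$, this holds for every $R>0$, and $v=0$.

Now suppose $(t_0,r_0,\varphi_0)\in\operatorname{supp}v$ with $|t_0|>T'$ and $0<r_0\le R$. Lift to $Y$ and translate so that this point is $(0,r_0,0)$. Then $t=t_0+y+A\theta$. Let
$$D=\{|y|<3R,\ |\theta|<2\pi/3,\ r>0\}.$$
A ray from $D\cap\{r\le R\}$, followed in the direction of increasing $r$, leaves $\{r\le R\}$ after $y$ changes by at most $R$ and $\theta$ by at most $\pi/2$. It stays in $\{|t|>T\}$ meanwhile. So $v$ is smooth in $D$, and $Pv=0$ there.

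Put $Z_0=(r\cos\theta+R,\ r\sin\theta)$ and
$$\psi=|Z_0|^2-\tfrac12y^2=r^2+2Rr\cos\theta+R^2-\tfrac12y^2 .$$
For $r\le R$ we have $\psi\le R^2$ on each of the sets $r=0$, $|\theta|=2\pi/3$ and $|y|=3R$. On the other hand $\psi(0,r_0,0)>R^2$. Hence $\psi$ attains a positive maximum over $\operatorname{supp}v\cap D$ at a point of $D$.

At that point $d\psi$ is spacelike, since $4|Z_0|^2-y^2>0$. Along null lines $\psi''=2-1>0$. This contradicts (UC). ∎

## 5. Proofs of Theorem 1 and Corollary 2

### 5.1 A parametrix

**Proposition 10.** *Let $\Upsilon$ have compactly supported coefficients and let $K'$ be a box. There are linear maps $G,S$, defined on the elements of $\bigcup_m H_b^m$ supported in $K'$, such that $PGf=f+Sf$ and:*

(a) *if $f\in H_b^m$, then $Gf\in\mathcal H^m_{\rm loc}$;*

(b) *if $\Gamma$ is forward invariant and $\mathrm{WF}_bf\subset\Gamma$, then $\mathrm{WF}_bGf\subset\Gamma$;*

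(c) *$Sf\in H^\infty_{b,\rm loc}$, and $\kappa S$ is compact on $L^2(K')$ for every $\kappa\in C_c^\infty(X)$ supported in $K'$.*

*Proof.* Choose $\beta\in C_c^\infty(\mathbb R)$ with $\sum_n\beta(\theta+2\pi n)=1$. Put $\tilde f=\beta(\theta)\pi^*f$ and $\tilde u=E\tilde f$. There is $R_0$, depending only on $K'$ and $\beta$, with $\operatorname{supp}\tilde f\subset\{|y|+r\le R_0\}$.

*The tail is smooth.* By (3.1) and Proposition 8, a point of $W(\tilde u)\setminus W(\tilde f)$ has the form $\gamma_\mu(y)$, where $\gamma_\mu(y')\in W(\tilde f)$ for some $y'<y$. Applying (3.2) at both points gives $\sigma/\tau\le R_0$ and $y\le R_0+r$. Thus
$$
W(\tilde u)\text{ has no points over }\{y>R_0+r\}. \tag{5.1}
$$

*The sum over images.* Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi=\chi_0(y-r^2-R_0)$. Then $\chi=1$ on $\operatorname{supp}\tilde f$, and $d\chi$ is supported in $\{y>R_0+r\}$. Define
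$$Gf=\pi_*(\chi\tilde u),\qquad Sf=\pi_*([P,\chi]\tilde u),$$
where $\pi_*$ sums over deck transformations.

Both functions being summed are supported in $-R_0\le y\le R_0+r^2+2$. Deck transformations shift $y$ by multiples of $2\pi A\neq0$, so the sums are locally finite. Since $\pi_*\tilde f=f$, we obtain $PGf=f+Sf$ and (a). By (5.1), $Sf\in H^\infty_{b,\rm loc}$.

*Compactness.* If $f\in L^2$, then $\tilde u\in\mathbf E^0$. Hardy's inequality $\int|v|^2dr\le4\int r^2|\partial_rv|^2dr$ and Lemma 5 give $\tilde u\in r^{1/2}\mathbf H^0$. Near $\operatorname{supp}d\chi$ we also have $\tilde u\in\mathbf H^4$, so by interpolation $\tilde u\in r^{1/4}\mathbf H^2$ there.

Hence $\kappa S$ maps $L^2(K')$ into $r^{1/4}H_b^1$, boundedly by the closed graph theorem. On a box this space embeds compactly in $L^2$: use Rellich's theorem for $r\ge\epsilon$ and the weight for $r\le\epsilon$.

*Proof of (b).* Let $\tilde\Gamma$ be the lift of $\Gamma$. It suffices to show $\mathrm{WF}_b\tilde u\subset\tilde\Gamma$. Suppose $\omega\in \mathrm{WF}_b\tilde u\setminus\tilde\Gamma$. By (3.1), $\omega\in\Sigma$.

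If $\omega$ lies over $r>0$, the backward ray from $\omega$ misses $\tilde\Gamma$ by condition 1. By (PS), it lies in $\mathrm{WF}\,\tilde u$. Since $\tilde u=0$ for $y\ll0$, this ray ends on the string. Its endpoint belongs to the closed set $\mathrm{WF}_b\tilde u$.

So, whether or not $r>0$, the point $\omega$ projects into some $O_\varrho$, and $\gamma_\mu(\sigma/\tau)\in W(\tilde u)$ for $\mu=\mu(\omega)$. By Proposition 8, $\gamma_\mu(y')\in W(\tilde f)$ for some $y'\le\sigma/\tau$.

As $\tilde f$ has compact support, $W(\tilde f)$ is the projection of $\mathrm{WF}_b\tilde f$ along $\theta$. Therefore $\mathrm{WF}_bf$ meets $I_\varrho$. Condition 2 gives $O_\varrho\subset\Gamma$, contradicting $\omega\notin\tilde\Gamma$. ∎

### 5.2 Exact solutions on boxes

Fix $m$ and $\Gamma$, and set
$$
\mathscr F=\{f\in H^m_{b,\rm loc}:\mathrm{WF}_bf\subset\Gamma\},\qquad
\mathscr D=\{u\in\mathcal H^m_{\rm loc}\cap\mathscr F:\ Pu\in\mathscr F\}.
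$$

**Lemma 11.** *For every box $K$ and every $f\in\mathscr F$ there is $u\in\mathscr D$ with $Pu=f$ in $K^\circ$.*

Here and below, interiors of boxes are taken relative to $X$.

*Proof.* Take a larger box $K'$ and $\kappa\in C_c^\infty((K')^\circ)$ equal to $1$ near $K$. We may cut off $\Upsilon$ outside $K'$. This changes neither the equation in $K^\circ$ nor the space $\mathscr D$.

Let
$$\mathcal L=\{\kappa Pw+w':\ w\in C_c^\infty(X^\circ),\ w'\in C_c^\infty(X^\circ\cap (K')^\circ\setminus K)\}.$$
If $v\in L^2(K')$ is orthogonal to $\mathcal L$, then its extension by zero is supported in $K$ and solves $P^*v=0$. By Lemma 9, $v=0$. So $\mathcal L$ is dense in $L^2(K')$.

By Proposition 10(c), the range of $1+\kappa S$ is closed and has finite codimension. Its sum with $\mathcal L$ is therefore closed and dense, so it is all of $L^2(K')$. We can thus solve
$$(1+\kappa S)g+\kappa Pw+w'=-\kappa S(\kappa f)$$
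for $g\in L^2(K')$ and $w,w'$ as above. The equation itself shows that $g\in H_b^\infty$. Then $u=G(\kappa f+g)+w$ lies in $\mathscr D$ and solves $Pu=f$ in $K^\circ$. ∎

### 5.3 Proof of Theorem 1

*Topologies.* Give $\mathscr F$ the seminorms of $H^m_{b,\rm loc}$ together with the seminorms $\|\langle\zeta\rangle^N\widehat{r\chi f}\|_{L^2(C)}$, where $C$ is a closed cone and $\operatorname{supp}\chi\times C$ misses $\Gamma$. Countably many of these suffice, and $\mathscr F$ is a Fréchet space. So is $\mathscr D$, with the seminorms of $u$ in $\mathcal H^m_{\rm loc}$ and of $u$ and $Pu$ in $\mathscr F$.

Every $f\in\mathscr F$ is a limit in $\mathscr F$ of functions in $C_c^\infty(X^\circ)$ supported in any given neighborhood of $\operatorname{supp}f$. To see this, first cut off to a compact subset of $X$. Then mollify in $(t,x,\varphi)$; this converges in every seminorm, because the mollifiers tend to the identity as pseudodifferential operators of order $1$. The result lies in $H_b^\infty$, and we finally cut it off near $x=-\infty$.

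Choose boxes $K_j$ exhausting $X$ with $\widehat K_j\subset K_{j+1}^\circ$. Choose increasing seminorms $\|\cdot\|_j$ defining the topology of $\mathscr D$, such that $\|u\|_j=0$ when $u=0$ in $K_j^\circ$. Let
$$N_j=\{u\in\mathscr D: Pu=0\text{ in }K_j^\circ\}.$$

*Claim: $N_{j+2}$ is $\|\cdot\|_j$-dense in $N_{j+1}$.*

Let $\Lambda$ be a linear functional on $\mathscr D$ that is bounded by $\|\cdot\|_j$ and vanishes on $N_{j+2}$. By Hahn–Banach it suffices to show that $\Lambda$ vanishes on $N_{j+1}$.

Let $\mathscr F_0\subset\mathscr F$ be the closed subspace of elements vanishing in $K_{j+2}^\circ$. By Lemma 11, $P:\mathscr D\to\mathscr F/\mathscr F_0$ is surjective, and its kernel is $N_{j+2}$. By the open mapping theorem, $\Lambda(u)=v(Pu)$ for a continuous functional $v$ on $\mathscr F$ that vanishes on $\mathscr F_0$.

Restricted to $C_c^\infty(X^\circ)$, $v$ is a distribution supported in $K_{j+2}$, and ${}^tPv=\Lambda$ is supported in $K_j$. By Lemma 9, $v$ is supported in $\widehat K_j\subset K_{j+1}^\circ$. By the density statement above, $v$ annihilates every element of $\mathscr F$ that vanishes in $K_{j+1}^\circ$. So $\Lambda=0$ on $N_{j+1}$, which proves the claim.

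*Conclusion.* Let $f\in\mathscr F$. We construct $u_j\in\mathscr D$ with $Pu_j=f$ in $K_{j+1}^\circ$, taking $u_1$ from Lemma 11. Given $u_j$, choose $u'\in\mathscr D$ solving the equation in $K^\circ_{j+2}$. Then $u'-u_j\in N_{j+1}$, so there is $n\in N_{j+2}$ with $\|u'-u_j-n\|_j\le2^{-j}$. Put $u_{j+1}=u'-n$.

The sequence $u_j$ is Cauchy in $\mathscr D$. Its limit solves $Pu=f$ on $X^\circ$. ∎

### 5.4 Proof of Corollary 2

The set $\Gamma_f$ satisfies conditions 1 and 2 by construction, so it remains to show that it is closed. By compactness of $\operatorname{supp}f$, the set of labels occurring in its definition is closed. Hence the union of the corresponding sets $O_\varrho$ is closed.

Suppose $\omega_n\to\omega\ne0$, where $\omega_n$ is reached from $\omega_n'\in \mathrm{WF}f\cap\Sigma$ after $y$-time $s_n\ge0$. Then $s_n\le r(\omega_n)+r(\omega'_n)$, and $\tau$ is conserved. Passing to a subsequence, $s_n\to s$ and $\omega_n'\to\omega'\in \mathrm{WF}_bf\cap\Sigma$.

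If $\omega'$ lies over $X^\circ$ and its ray stays there throughout $[0,s]$, then $\omega\in\Phi_+(\mathrm{WF}f)$. Otherwise $\omega'\in I_\varrho$ for some $\varrho$, with $(\xi/\tau)(\omega')\le s$. Passing to the limit in (1.2) then gives $\omega\in O_\varrho\subset\Gamma_f$. ∎

## 6. Proof of Theorem 3

We show that the outgoing amplitude, as a function of the angle on the cover, is holomorphic up to negligible errors. If it vanished on an interval, it would vanish everywhere. A contour integral then contradicts the presence of the incoming wave.

### Step 0: the direct wave

Lift $u$ to $Y$ and translate so that one lift of $p$ is $(-r_p,r_p,0)$. Then $t=t_0+y+A\theta$ with $t_0=t_p+r_p$. In the Minkowski chart $|\theta|<\pi$, the retarded fundamental solution at this point is
$$u_M=c\,\mathbf 1_{\{y+r_p>d\}}\big((y+r_p)^2-d^2\big)^{-1/2},\qquad d=(r^2+r_p^2-2rr_p\cos\theta)^{1/2},\quad c\neq0.$$

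A ray in $X$ passes over $p$ at most once, since either $r$ is strictly monotone on it or $\theta$ is strictly monotone with total variation at most $\pi$. So by (1.3), $u$ is microlocally smooth just before $p$ on each ray through $p$ that is not in $O$. By (PS), $u-u_M$ is microlocally smooth along these rays near $p$.

Consequently the forward halves of these rays lie in $\mathrm{WF}\,u$. Since $\mathrm{WF}\,u$ is closed, all forward rays from $p$ lie in it, for as long as they stay in $\Omega$.

Let $\iota_\theta=\{y=-r\}$ and $o_\theta=\{y=r\}$ be the incoming and outgoing radial rays at angle $\theta$ with $\tau>0$. No $\iota_\theta$ with $\theta\ne0$ passes through a lift of $p$. Hence, near the string,
$$
\iota_\theta\cap \mathrm{WF}\,u=\varnothing\quad(\theta\ne0),\qquad
\iota_\theta\cap \mathrm{WF}(u-u_M)=\varnothing\quad(|\theta|<\pi). \tag{6.1}
$$

The rays of $O_{\varrho_+}$ are the projections of the $o_\theta$. It suffices to prove that $o_{\theta_*}\subset \mathrm{WF}\,u$ near the string whenever $|t_0+A\theta_*|<T-3\pi|A|$. The case $\tau<0$ follows by considering $\bar u$. The assertion for $\Omega=X$ then follows from (PS), the preceding paragraphs, and $\mathrm{WF}\,\delta_p\subset\mathrm{WF}\,u$.

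Suppose, to the contrary, that $u$ is microlocally smooth on $o_{\theta_*}$ near the string. This is an open condition on $\theta_*$, so we may assume $\theta_*\ne\pm\pi$. Make the following choices.

* Let $I$ be the smallest interval containing $[-3\pi,3\pi]$ and $[\theta_*-3\pi,\theta_*+3\pi]$.
* Take $0<\delta<r_p$ such that $\Box u=0$ near $\{|y|\le3\delta,\ r\le\delta,\ \theta\in I\}$.
* Take $0<\eta<1/10$ such that $|\theta_*\pm\pi|>5\eta$, and such that $o_\theta\cap\{r\le\delta\}$ misses $\mathrm{WF}\,u$ for $|\theta-\theta_*|\le2\eta$.

We may assume $l\ge0$. Below, $\lambda\to+\infty$. *Negligible* means $O(\lambda^{-n})$ for every $n$, and *tempered* means $O(\lambda^n)$ for some $n$. Both are uniform in the other variables.

### Step 1: reduction to the Helmholtz equation

Let $q$ be a classical symbol of order $0$, supported in $\{|\sigma|+|\nu|\le\epsilon\tau\}$ and equal to $1$ for large $\mu$ in a conic neighborhood of $(1,0,0)$. Here $\epsilon<\delta$ will be chosen small. Form $Q$ as in Lemma 7, with $\chi_*$ of small support, and put $w=Qu$. Then $\Box w=0$ near $\{|y|\le3\delta,\ r\le\delta,\ \theta\in I\}$.

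By (3.2), the microsupport of $Q$ misses $\Sigma$ over $\{2\delta\le|y|\le3\delta,\ r\le\delta\}$. By elliptic regularity, $r^lw\in H_b^\infty$ there. Take $\psi\in C_c^\infty((-3\delta,3\delta))$ equal to $1$ on $[-2\delta,2\delta]$, and set
$$U(r,\theta)=\int e^{-i\lambda y}\psi(y)\,w\,dy .$$
For $r\le\delta$ and $\theta\in I$,
$$
(\partial_x^2+\partial_\theta^2+\lambda^2r^2)U=h,\qquad r^{l+1}h\ \text{ is negligible with all }(x,\theta)\text{-derivatives}. \tag{6.2}
$$
The function $r^{l+1}U$ is tempered in some Sobolev norm, on a slightly larger set. Elliptic estimates for $\partial_x^2+\partial_\theta^2$ then show that each of its $(x,\theta)$-derivatives is pointwise tempered. For $|\theta|\le3\eta$, define $U_M$ from $u_M$ in the same way.

Let
$$\mathcal O=\{(\kappa,\theta):\kappa>\cos\tfrac\eta2,\ |\theta|<\eta\}\ \cup\ \{(\kappa,\theta):\kappa<-\cos\tfrac\eta2,\ |\theta-\theta_*|>\eta\}.$$
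We claim that, for small $\epsilon$ and for $\gamma$ in a bounded subset of $C_c^\infty((\delta/2,\delta))$,
$$
\int\gamma(r)e^{-i\lambda\kappa r}U(r,\theta)\,dr\quad\text{is negligible for }(\kappa,\theta)\in([-1,1]\times I)\setminus\mathcal O. \tag{6.3}
$$

Indeed, $\mathrm{WF}\,w\subset \mathrm{WF}\,u\cap\Sigma\cap\{|\sigma|+|\nu|\le\epsilon\tau\}$. Restrict to $\delta/2\le r\le\delta$, $\theta\in I$ and $\tau=1$. As $\epsilon\to0$, the compact sets on the right decrease to a subset of
$$\iota_0\cup\bigcup_{|\theta-\theta_*|\ge2\eta}o_\theta .$$
We have $\xi/(r\tau)=1$ on $\iota_0$ and $\xi/(r\tau)=-1$ on $o_\theta$. So for small $\epsilon$, $(\xi/(r\tau),\theta)\in\mathcal O$ on this part of $\mathrm{WF}\,w$.

It follows that, for $(\kappa,\theta)\notin\mathcal O$ and after localizing near $\theta$, the Fourier transform of $\gamma\psi w$ in $(y,r,\theta)$ decays rapidly at the points $(\lambda,\lambda\kappa,\nu)$, $\nu\in\mathbb R$. Inverting the transform in $\nu$ gives (6.3).

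By (6.1), the same argument shows, for small $\epsilon$, that the integral in (6.3) with $U-U_M$ in place of $U$ is negligible for $0\le\kappa\le1$ and $|\theta|\le3\eta$. Fix such an $\epsilon$.

### Step 2: pairing with complex plane waves

Fix an integer $N\ge l+1$. For $\zeta=a+ib$ with $|b|\le1$, put
$$L=\prod_{n=0}^N(\partial_\zeta^2+n^2),\qquad e_\zeta(r,\theta)=L\,e^{-i\lambda r\cos(\theta-\zeta)} .$$
The function $e_\zeta$ is holomorphic in $\zeta$ and solves the homogeneous version of (6.2). It is a polynomial in $\lambda r$ times $e^{-i\lambda r\cos(\theta-\zeta)}$.

The operator $L$ annihilates trigonometric polynomials of degree at most $N$, so $e_\zeta=O((\lambda r)^{N+1})$ for $\lambda r\le1$. Consequently $r^{-N-1}e_\zeta$ and its $(x,\theta,\zeta)$-derivatives are tempered for $r\le\delta$, provided that
$$
\operatorname{Im}\cos(\theta-\zeta)=\sin(\theta-a)\sinh b\le0. \tag{6.4}
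$$

Let $\chi(r)$ be smooth, equal to $1$ near $[0,\delta/2]$ and $0$ near $[\delta,\infty)$. Define
$$
J(\theta,\zeta)=\int\chi\,(e_\zeta\partial_\theta U-U\partial_\theta e_\zeta)\,\frac{dr}r,\qquad
H(\theta,\zeta)=\int\chi'(r)\,(e_\zeta\partial_rU-U\partial_re_\zeta)\,r\,dr .
$$
By the choice of $N$, the first integral converges, and integration by parts produces no term at $r=0$. The function $J$ is holomorphic in $\zeta$. Under (6.4) it is tempered together with its first derivatives, and (6.2) gives
$$
\partial_\theta J=H+\int\chi\, e_\zeta\, h\,\frac{dr}r=H+\text{negligible}. \tag{6.5}
$$

Let $D$ be the interior of the rectangle $\{a+ib:\ a\pm\pi/2\in I,\ |b|\le1\}$. On $D\setminus\mathbb R$ define
$$\Phi(a+ib)=J(a\mp\pi/2,\ a+ib)\qquad\text{for }\pm b>0 .$$
At these angles $e^{-i\lambda r\cos(\theta-\zeta)}=e^{-\lambda r\sinh|b|}$. The functions $e^{-sr}$, $s\ge0$, form a bounded set in $C^\infty([\delta/2,\delta])$. So $H$ is negligible there, by (6.3) with $\kappa=0$ and an integration by parts. Hence
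$$
\Phi\text{ is tempered, and }\bar\partial\Phi=\tfrac12\partial_\theta J\text{ is negligible on }D\setminus\mathbb R. \tag{6.6}
$$

By (6.5), the jump of $\Phi$ across the real axis is
$$
j(a):=\Phi(a-i0)-\Phi(a+i0)=\int_{a-\pi/2}^{a+\pi/2}H(\theta,a)\,d\theta+\text{negligible}. \tag{6.7}
$$
Here $\kappa=\cos(\theta-a)\ge0$. By (6.3), the integrand is negligible unless $|\theta|<\eta$ and $|\theta-a|<\eta/2$. In particular, $j$ is negligible for $|a|\ge2\eta$.

Since $e_{a+\pi}=e_{a-\pi}$, we also have
$$
\Phi(a+\pi+i0)-\Phi(a-\pi-i0)=\int_{a-\pi/2}^{a+\pi/2}H(\theta,a-\pi)\,d\theta+\text{negligible}. \tag{6.8}
$$
Now $\kappa=-\cos(\theta-a)\le0$. By (6.3), the expression (6.8) is negligible for $|a-\theta_*|\le\eta/2$.

### Step 3: analytic continuation

Let $\beta\in C_c^\infty((-3\eta,3\eta))$ equal $1$ on $[-2\eta,2\eta]$, and put $S_0=[-3\eta,3\eta]$. The function $(1-\beta)j$ is negligible and has tempered derivative. It is therefore negligible in the Hölder norm $C^{1/2}$.

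Subtract from $\Phi$ the Cauchy transform over $D$ of the bounded function $\bar\partial\Phi$ in (6.6). Subtract also the Cauchy integral along $D\cap\mathbb R$ whose jump is $(1-\beta)j$. Both corrections are negligible on compact subsets of $D$, including their boundary values on $\mathbb R$. The result $\tilde\Phi$ is holomorphic in $D\setminus S_0$.

The function
$$\Psi(\zeta)=\tilde\Phi(\zeta+\pi)-\tilde\Phi(\zeta-\pi)$$
is holomorphic and locally tempered on the connected open set $\{\zeta:\ \zeta\pm\pi\in D\setminus S_0\}$. By (6.8), it is negligible on a real interval around $\theta_*$.

By the two-constants theorem, on each compact subset of this open set we have $|\Psi|\le C\lambda^{C}\mathcal M^\alpha$. Here $\mathcal M$ is the supremum of $|\Psi|$ on that interval, and $\alpha>0$ is independent of $\lambda$. So $\Psi$ is negligible on compact subsets.

Let $k(\zeta)=\zeta^{2N+2}$, and integrate
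$$\Psi(\zeta-\pi)k(\zeta)=\big(\tilde\Phi(\zeta)-\tilde\Phi(\zeta-2\pi)\big)k(\zeta)$$
over the circle $|\zeta|=1/2$. The second term is holomorphic in the disc, so $\oint\Phi k\,d\zeta$ is negligible. Stokes' theorem on the two half-discs, together with (6.6), now gives
$$
\int_{-1/2}^{1/2}j(a)k(a)\,da\quad\text{is negligible}. \tag{6.9}
$$

### Step 4: the incoming wave contradicts (6.9)

By (6.7) and the end of Step 1, the integral in (6.9) equals, up to a negligible term,
$$
\iint\beta(\theta)\chi'(r)\,(V\partial_rU_M-U_M\partial_rV)\,r\,dr\,d\theta, \tag{6.10}
$$
where
$$V=\int e_a\,\beta(a)k(a)\,da=\int e^{-i\lambda r\cos(\theta-a)}\,L(\beta k)(a)\,da .$$

Below, $c_1,c_2,c_3$ are nonzero constants, and the amplitudes are classical symbols in $\lambda$. For $|\theta|\le3\eta$ and $\delta/2\le r\le\delta$, stationary phase at $a=\theta$ gives
$$V=c_1(\lambda r)^{-1/2}e^{-i\lambda r}\big(L(\beta k)(\theta)+O(\lambda^{-1})\big),\qquad L(\beta k)(0)=(2N+2)!\,.$$
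The distribution $Qu_M$ is classical conormal to $\{y=d-r_p\}$, and $Q$ has principal symbol $1$ on $\iota_0$. Hence
$$U_M=\lambda^{-1/2}e^{i\lambda(r_p-d)}\,a_M(r,\theta,\lambda),\qquad a_M(r,0,\lambda)=c_2(r_p-r)^{-1/2}+O(\lambda^{-1}).$$

The total phase in (6.10) is $r_p-d-r$. Its only critical point in $\theta$ is $\theta=0$. There the phase vanishes, its second derivative is $-rr_p/(r_p-r)$, and $V\partial_rU_M-U_M\partial_rV=2i\lambda VU_M$ to leading order.

Stationary phase in $\theta$ shows that (6.10) equals
$$
c_3\lambda^{-1/2}\int\chi'(r)\,r\cdot r^{-1/2}(r_p-r)^{-1/2}\Big(\frac{r_p-r}{r\,r_p}\Big)^{1/2}dr+O(\lambda^{-3/2})
=-c_3(\lambda r_p)^{-1/2}+O(\lambda^{-3/2}).
$$
This is not negligible, which contradicts (6.9). ∎

## 7. Proof of Proposition 4

By time translation we may take $y_0=0$. On $Y$ put
$$w=\int_{\mathbb R}g\,e^{(\theta+is)^2}ds,\qquad g=(y-r\cosh s)_+^3 .$$
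We have
$$(-\partial_y^2+\partial_r^2+r^{-1}\partial_r)g=r^{-2}\partial_s^2g,\qquad \partial_\theta e^{(\theta+is)^2}=-i\partial_se^{(\theta+is)^2}.$$
Integration by parts in $s$ shows that $\Box w=0$. It also shows that $r^{-1}\partial_\theta w$ is locally bounded up to $r=0$, as are $w$, $\partial_yw$ and $\partial_rw$.

The function $w$ vanishes for $y<r$. Near $\{y=r>0\}$, the substitution $r(\cosh s-1)=(y-r)v^2$ shows that $w$ is $(y-r)_+^{7/2}$ times a smooth nonvanishing function.

In $\{y>r\}$ the integral runs over $|s|\le s_0=\operatorname{arccosh}(y/r)$. The $(y,x)$-derivatives of $s_0$ of positive order are locally bounded there, up to $r=0$. All $(y,x,\theta,s)$-derivatives of the integrand are locally $O(\langle s\rangle^Ce^{-s^2})$ for $|s|\le s_0$. So $w\in H^\infty_{b,\rm loc}$ in $\{y>r\}$.

Let $u_1=\pi_*\big(\chi_0(y-r^2)w\big)$, with $\chi_0$ as in §5.1. This sum is locally finite. We have $u_1\in\mathcal H^0_{\rm loc}$ and $\Box u_1\in H^\infty_{b,\rm loc}$, and $\mathrm{WF}\,u_1=O_{(0,+)}\cup O_{(0,-)}$ over $X^\circ$.

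Theorem 1 with $\Gamma=\varnothing$ gives $u_2\in\mathcal H^0_{\rm loc}\cap H^\infty_{b,\rm loc}$ with $\Box u_2=\Box u_1$. Take $u=u_1-u_2$. ∎
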